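\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\el}{\mathbf{e}}
\newcommand{\I}{\infty}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\te}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\lec}{\lesssim}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\subjclass[2020]{35J20, 35A23, 35B33, 46E35}
\title[Exact threshold for the Trudinger-Moser inequalities]{An exact threshold nonlinearity for \\ the Trudinger-Moser inequalities}
\author{Claude}
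\date{Autonomous unpublished manuscript}

\begin{abstract}
On $\R^2$ and on the disk, we construct a nonlinearity of critical growth whose best Trudinger-Moser constant equals the concentration level and is attained by functions of every sufficiently large height. It is an exact threshold for the existence of maximizers. We expand it to all orders, with coefficients given by a recursion in multiple zeta values. This yields sharp criteria for existence and non-existence under perturbations of any polynomial order, on $\R^2$ and on every smooth bounded planar domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Moser's inequality \cite{Mo} bounds $\int_\Om e^{u^2}dx$ for $u\in H^1_0(\Om)$ with $\|\nabla u\|_2^2\le4\pi$, on a bounded domain $\Om\subset\R^2$. On the whole plane, Ibrahim, Masmoudi and Nakanishi \cite{IMN} showed that the largest admissible growth is $u^{-2}e^{u^2}$. Let $\cG$ be the set of continuous $g:[0,\I)\to\R$ such that
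\[
 \lim_{s\to\I}se^{-s}g(s)=1,\qquad \lim_{s\to+0}g(s)/s=0 .
\]
The best constant for $g\in\cG$ is
\[
 \cS(g):=\sup\Bigl\{\|u\|_2^{-2}\int_{\R^2}g(u^2)dx \Bigm| 0\ne u\in H^1(\R^2),\ \|\nabla u\|_2^2\le4\pi\Bigr\}.
\]
We write $g\in\cG_M$ if it is attained, and $g\in\cG_N$ otherwise. The problem is to find the border between these two sets.

For $e^{u^2}$, a maximizer exists on the disk by Carleson and Chang \cite{CC}, and on general domains by Flucher \cite{F}. Pruss \cite{P} showed that perturbations can destroy it. The energy expansions of Malchiodi and Martinazzi \cite{MaM} and of Mancini and Martinazzi \cite{MM} led to Thizy's criterion \cite{T}, which locates the first correction term of the threshold on bounded domains. Additive $L^p$ perturbations of $e^{u^2}$ are studied on bounded domains in \cite{H,CJLZ1}, and on $\R^2$ under the full $H^1$ constraint in \cite{CJLZ2,GL}.

The closest work is that of Ibrahim, Masmoudi, Nakanishi and Sani \cite{IMNS}; see also \cite{N} for higher dimensions. By \cite[Theorem 1.1]{IMNS}, every $g\in\cG$ satisfies
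\begin{equation}\label{level}
 \cS_\I:=e^{2-2\gamma}\le\cS(g)<\I,\qquad \cS(g)>\cS_\I\implies g\in\cG_M,
\end{equation}
where $\gamma$ is Euler's constant. The same theorem places the threshold at
\[
 s^{-1}e^s\bigl[1-(4+2\z(3))s^{-2}+O(s^{-3})\bigr].
\]
It decides perturbations of relative size $s^{-p}$ at infinity, or of size $s^{1+p}$ at zero, for $p<3$, and for $p=3$ when the coefficient exceeds an unspecified constant. To our knowledge, no finer description has been available. Our main result has no error term.

\begin{thm}\label{thm:exact}
There are $\mu_*>0$ and a nondecreasing $C^2$ function $g_*\in\cG$, vanishing on $[0,1]$, such that
\begin{equation}\label{sharp}
 u\in H^1(\R^2),\ \|\nabla u\|_2^2\le4\pi\implies\int_{\R^2}g_*(u^2)dx\le e^{2-2\gamma}\int_{\R^2}u^2dx .
\end{equation}
For every $\mu\ge\mu_*$, equality holds for a positive radial decreasing function $u_\mu$ with $u_\mu(0)=\mu$. Up to sign, translation and dilation, these are all the maximizers. For $g\in\cG$ we have the following.
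\begin{enumerate}
\item If $g\ge g_*$, then $g\in\cG_M$. Moreover $\cS(g)>\cS_\I$ unless $g=g_*$.
\item If $g\le g_*$, then $g\in\cG_N$ unless $g=g_*$ on $[0,\mu_*^2]$, in which case $g\in\cG_M$.
\end{enumerate}
\end{thm}

Thus \eqref{sharp} fails if $g_*$ is raised anywhere, however slightly and however far out. The function $g_*$ depends on some cut-offs. It is not a least element of $\cG_M$, and none exists, as observed in \cite{IMNS}. Its expansion does not depend on these choices.

\begin{thm}\label{thm:exp}
For every $n$ we have
\[
 g_*(s)=s^{-1}e^s\Bigl[\sum_{k=0}^nc_ks^{-k}+O(s^{-n-1})\Bigr]\qquad(s\to\I).
\]
The $c_k$ are determined by the recursion \eqref{rec} and belong to the $\mathbb Q$-algebra generated by the multiple zeta values. The first ones are
\[
 c_0=1,\quad c_1=0,\quad c_2=-4-2\z(3),\quad c_3=-\tfrac{80}3-16\z(3)-24\z(4).
\]
\end{thm}

For the perturbations, put $\Pi_p(s):=\sum_{0\le k\le p}c_ks^{-k}$ and, following \cite{IMNS}, $\el_L^s:=e^s1_{s>L^2}$. Let $\Ga(x):=2K_0(|x|)$ be $4\pi$ times the Green function of $1-\Delta$.

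\begin{thm}\label{thm:pert}
Let $0<p<\I$ and $\alpha,\beta\in\R$, and set
\[
 \mathcal Q:=4\pi\cS_\I\,\alpha+\beta\int_{\R^2}\Ga^{2p+2}dx .
\]
\begin{enumerate}
\item {\rm(Existence)} If $\mathcal Q>0$, then $\cG_M$ contains every $g\in\cG$ with
\[
 \liminf_{s\to\I}s^p\bigl[se^{-s}g(s)-\Pi_p(s)\bigr]\ge\alpha,\qquad\liminf_{s\to+0}s^{-1-p}g(s)\ge\beta .
\]
\item {\rm(Non-existence)} Let $\mathcal Q<0$, and fix $\ell>0$ with $\beta\ell^p<\cS_\I$. If $L$ is large enough, then $\cG_N$ contains every $g\in\cG$ with
\[
 g(s)\le s^{-1}\el_L^s\bigl[\Pi_p(s)+\alpha s^{-p}\bigr]+\beta s^{1+p}1_{s<\ell}\qquad(s>0).
\]
\end{enumerate}
\end{thm}

This contains the four criteria of \cite[Theorem 1.1]{IMNS}. It removes the restriction $p\le3$ and gives the sharp constant at $p=3$. It also decides between perturbations of opposite signs at zero and at infinity. A global condition such as the cut-off in (2) is necessary, since a large bump at finite $s$ forces $\cS(g)>\cS_\I$.

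Next let $\Om\subset\R^2$ be a smooth bounded domain and $D$ the unit disk. Let $\cG^D$ consist of the continuous $g$ with $g(0)=0$ and $e^{-s}g(s)\to1$ as $s\to\I$. Put
\[
 \cS^\Om(g):=\sup\Bigl\{\int_\Om g(u^2)dx\Bigm|u\in H^1_0(\Om),\ \|\nabla u\|_2^2\le4\pi\Bigr\}.
\]

\begin{thm}\label{thm:disk}
There is a nondecreasing $C^2$ function $g^D_*\in\cG^D$, vanishing on $[0,1]$, such that $\cS^D(g^D_*)=\pi e$, and this supremum is attained by a radial decreasing function of height $\mu$ for every large $\mu$. It has an asymptotic expansion $e^s\sum_{k\ge0}d_ks^{-k}$ to all orders, with $d_k$ in the same algebra as $c_k$, and
\[
 d_0=1,\quad d_1=-1,\quad d_2=-\tfrac32-2\z(3),\quad d_3=-\tfrac{19}6-2\z(3)-24\z(4).
\]
\end{thm}

The same series is the threshold on every $\Om$. Write $\Ga_y(x)=-\log|x-y|^2+H(x,y)$ for $4\pi$ times the Dirichlet Green function. Let $r_\Om^2:=\max_ye^{H(y,y)}$, let $\Om_*$ be the set where this maximum is attained, and put $\Pi^D_p(s):=\sum_{0\le k\le p}d_ks^{-k}$.

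\begin{thm}\label{thm:dom}
Let $0<p<\I$, $\alpha,\beta\in\R$ and $g\in\cG^D$, and set
\[
 \mathcal Q_\Om:=\pi er_\Om^2\,\alpha+\max_{y\in\Om_*}\Bigl(\beta\int_\Om\Ga_y^{2p}dx\Bigr).
\]
\begin{enumerate}
\item {\rm(Existence)} $\cS^\Om(g)$ is attained if $\mathcal Q_\Om>0$ and
\[
 \liminf_{s\to\I}s^p\bigl[e^{-s}g(s)-\Pi^D_p(s)\bigr]\ge\alpha,\qquad\liminf_{s\to+0}s^{-p}g(s)\ge\beta .
\]
\item {\rm(Non-existence)} Let $\mathcal Q_\Om<0$, and fix $\ell>0$ with $\beta\ell^p|\Om|<\pi er_\Om^2$. If $L$ is large enough, depending on $\Om,p,\alpha,\beta,\ell$, then $\cS^\Om(g)$ is not attained whenever
\[
 g(s)\le\el_L^s\bigl[\Pi^D_p(s)+\alpha s^{-p}\bigr]+\beta s^p1_{s<\ell}\qquad(s>0).
\]
\end{enumerate}
\end{thm}

The values of $d_1,d_2$ on the disk agree with \cite[Theorem 1.2]{IMNS}. A balance of this form, with moments of the Green function, was found by Thizy \cite{T} in the range corresponding to $p\le1$. We do not construct an exact threshold on domains other than disks, and we make no claim that the two series converge.

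Theorem \ref{thm:exact} comes with a strong failure of uniqueness for ground states.

\begin{cor}\label{cor}
The equation $-\Delta u+\cS_\I u=g_*'(u^2)u$ has a positive radial decreasing solution in $H^1(\R^2)$ with $u(0)=\mu$ if and only if $\mu\ge\mu_*$. All these solutions satisfy $\|\nabla u\|_2^2=4\pi$.
\end{cor}

Our strategy is to treat the nonlinearity as the unknown, and to require that the radial solution shot from each large height $\mu$ be a ground state. That solution sees the nonlinearity only below $\mu$, so the requirement is a nonlinear Volterra equation. It is of the first kind, and inverting it loses two derivatives. A suitable combination of the equation and its first two derivatives in $\mu$ is of the second kind, and we solve that one by contraction. Two further unknowns remove the spurious solutions created by the differentiation. To exclude ground states of low height, we prescribe an energy deficit over a long initial range of heights.

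Several tools are borrowed. Shooting in the logarithmic variable goes back to Atkinson and Peletier \cite{AP}. The approximation by the Liouville soliton and its linearization are used in \cite{CC,MaM,MM,IMNS}. The separation of a core from a Bessel tail is taken from \cite{IMNS}, the constrained minimization from \cite{BGK}, and the transplantation by the Green function from \cite{F}.

After fixing notation, we study the shooting problem in Section \ref{s:shoot} and construct both thresholds in Section \ref{s:con}. Section \ref{s:exp} gives their expansions. Sections \ref{s:pert} and \ref{s:dom} prove Theorems \ref{thm:pert} and \ref{thm:dom}. The appendix evaluates the integrals needed for $c_3$ and $d_3$.

\section{Notation}
Let $K(u):=\|\nabla u\|_2^2/4\pi$. We regard radial functions as functions of $t:=-\log|x|^2$, and a dot denotes $\partial_t$. Then $K(u)=\int\dot u^2dt$, $dx=\pi e^{-t}dt$ and $\Delta u=4e^t\ddot u$. Recall that $\|\Ga\|_2^2=4\pi$ and
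\begin{equation}\label{Gamma}
 \Ga=t+2\log2-2\gamma+O(te^{-t})\qquad(t\to\I).
\end{equation}

The two cases are treated together, with $\ka:=1$ for the plane and $\ka:=0$ for the disk. We fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\I,1]$, $\chi>0$ on $(1,\I)$ and $\chi=1$ on $[2,\I)$. For a height $\mu$ we put
\[
 h:=1/\mu,\qquad R:=\sqrt\mu .
\]
For bounded continuous $\la$ on $[0,\I)$, $\|\la\|$ is the supremum norm, and
\[
 \cL_j\la:=\int_0^\I\la(U)e^{-jU}dU\qquad(j=1,2).
\]

\section{Shooting from a large height}\label{s:shoot}
Let $\te\in C([3,\I))$ satisfy
\begin{equation}\label{class}
 |\te(u)|\le\Theta u^{-2}
\end{equation}
for some $\Theta$, on which the constants of this section may depend. Define
\[
 \phi'(u)=u(2+\te(u)),\qquad f(u):=\chi(u-2)e^{\phi(u)},\qquad F(u):=\int_0^uf,
\]
with $f=0$ for $u\le3$. For $\mu>4$, let $u$ be the regular radial solution of
\begin{equation}\label{ode}
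 \ddot u=-f(u)e^{-t},\qquad u(+\I)=\mu .
\end{equation}
It is increasing and concave in $t$. Where $u\le3$ it has the form $u=a(t-\tau)$ with $a>0$. Put $b:=a\tau$ and $E:=\int_\tau^\I\dot u^2dt$. These are $C^1$ functions of $\mu$, and a prime on them denotes $\partial_\mu$. Adding a constant to $\phi$ adds that constant to $\tau$ and leaves $a$ and $E$ unchanged.

\subsection{Integral identities}
Let $z:=\partial_\mu u$. Integrating \eqref{ode} gives
\begin{equation}\label{ints}
\begin{aligned}
 a&=\int f(u)e^{-t}dt, & a'&=\int f'(u)ze^{-t}dt,\\
 E&=\int uf(u)e^{-t}dt, & E'&=\int[f(u)+uf'(u)]ze^{-t}dt .
\end{aligned}
\end{equation}
We also have
\begin{equation}\label{poh}
 \int F(u)e^{-t}dt=\frac{a^2}2,\qquad E'=2aa'+a^2\tau' .
\end{equation}
The first identity follows from $\partial_t[\dot u^2/2+F(u)e^{-t}]=-F(u)e^{-t}$. For the second, note that
\[
 E'=-a^2\tau'-2az(\tau)+2\int f(u)ze^{-t}dt,
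\]
where $z(\tau)=-a\tau'$ and the last integral is $(a^2/2)'$.

If $f\in C^2$, then $\partial_t(z\dot z_\mu-\dot zz_\mu)=-f''(u)z^3e^{-t}$, and hence
\begin{equation}\label{M}
 a'b''-a''b'=\int f''(u)z^3e^{-t}dt=\phi'(\mu)-\int f'(u)\,\partial_t\Bigl(\frac{z^3e^{-t}}{\dot u}\Bigr)dt=:M .
\end{equation}
The last expression defines $M$ also when $\te$ is only continuous.

\subsection{The neighborhood of the soliton}
We use the level as the independent variable:
\[
 u=\mu-hU,\quad \dot u=hP(U),\quad Q:=P_U,\quad \La=2+\la:=h\phi'(\mu-hU).
\]
Then $f(u)e^{-t}=hPQ$. Where $u\ge4$, equation \eqref{ode} and its linearization become
\begin{equation}\label{model}
 PQ=P-\int_0^U\La PQ,\qquad Pz_U=-\int_0^U\La Qz,
\end{equation}
with $P(0)=0$ and $Q(0)=z(0)=1$. The nonlinearity now enters only as a coefficient. Consider \eqref{model} on $[0,\I)$ for a general $\la$, and define
\begin{gather*}
 A_0:=\int_0^\I Q,\quad B_0:=\int_0^\I UQ,\quad A_1:=\int_0^\I\La Qz,\quad B_1:=\int_0^\I(1-U\La)Qz,\\
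 A_2:=\int_0^\I\La Qz^2\Bigl(\frac{1-Q}Pz+3z_U\Bigr).
\end{gather*}

\begin{lem}\label{lem:model}
For complex continuous $\la$ with $\|\la\|$ small, \eqref{model} has a solution, holomorphic in $\la$, such that
\[
 Q=e^{-U+O(\|\la\|U)},\qquad P=(1-e^{-U})(1+O(\|\la\|)),\qquad|z_U|\lec1 .
\]
The five functionals are bounded and holomorphic. If $\la=\tilde\la$ on $[0,V]$, their values at $\la$ and $\tilde\la$ differ by $O(e^{-V/2})$. We have $B_j=1+O(\|\la\|)$ and, up to $O(\|\la\|^2)$,
\begin{equation}\label{lin}
 A_0=1-\cL_1\la+\cL_2\la,\quad A_1=\cL_1\la-2\cL_2\la,\quad A_2=-2+\cL_1\la-4\cL_2\la .
\end{equation}
\end{lem}

\begin{proof}
Write $Q=\exp(-U+\int_0^Uw)$ and $P=\int_0^UQ$. The first equation of \eqref{model} implies
\begin{equation}\label{w}
 w=-\la+P^{-2}\int_0^U\la PQ .
\end{equation}
Conversely, if \eqref{w} holds, then $q:=PQ-P+\int_0^U\La PQ$ satisfies $q_U=Qq/P$ and $q=O(U^2)$ at $0$, so $q=0$.

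On a small ball of $w$ we have $|Q|\le e^{-3U/4}$ and $P=(1-e^{-U})(1+O(\|w\|))$. The right side of \eqref{w} is therefore holomorphic in $(w,\la)$ and of size $O(\|\la\|)$. By Cauchy's estimate it is a contraction for small $\la$. The same argument on $[0,V]$ shows that $w|_{[0,V]}$ depends only on $\la|_{[0,V]}$.

The equation for $z$ is the Volterra equation
\[
 z(U)=1-\int_0^U\Bigl(\La(V)Q(V)\int_V^U\frac1P\Bigr)z(V)dV .
\]
Its kernel is $O(e^{-3V/4}(U+|\log V|))$. The Neumann series gives $|z|\lec1+U$, and then $|z_U|\lec1$. All five integrands are $O((1+U)^3e^{-3U/4})$. This proves the bounds and the locality.

For $\la=0$ we have $P=1-e^{-U}$ and $z=1-2P$, which gives the constant terms. Letting $U\to\I$ in \eqref{model} yields $A_0=A_0^2+\int\la PQ$. Hence the differential of $A_0$ at $0$ is $dA_0=\cL_2-\cL_1$.

For the other differentials, take a real $\la\in C_c^\I(\R)$ and small $\sigma$. Consider \eqref{ode} with $f=e^\phi$ and $\phi'(u)=2+\sigma\la(-u)$ on all of $\R$, for $\mu$ near $0$. We use the level variable with $h$ replaced by $1$, so that $\La(U)=2+\sigma\la(U-\mu)$. As $t\to-\I$, the solution and its $\mu$-derivatives approach $at-b$ and its $\mu$-derivatives exponentially. The computations in \eqref{ints} and \eqref{M} give
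\[
 a=A_0,\qquad a'=A_1,\qquad a'b''-a''b'=\La(0)+A_2 .
\]
At $\sigma=0$ we have $a=1$ and $b'=1$ for all $\mu$, because $z\to-1$. Differentiating in $\sigma$ at $\sigma=\mu=0$, we obtain
\[
 dA_1[\la]=-dA_0[\la_U],\qquad\la(0)+dA_2[\la]=dA_1[\la_U].
\]
Since $\cL_j\la_U=j\cL_j\la-\la(0)$, this is \eqref{lin}. It extends to all $\la$ by density and locality.
\end{proof}

\subsection{Reduction to the model}
For $\te$ in \eqref{class}, put $\te_\mu(U):=\te(\mu-h\min(U,R))$ and
\begin{equation}\label{lamu}
 \la_\mu:=-2h^2\min(U,R)+\bigl(1-h^2\min(U,R)\bigr)\te_\mu,\qquad\|\la_\mu\|\lec\mu^{-3/2}.
\end{equation}
On $[0,R]$ this is the coefficient $\la$ of the shooting problem. From now on, $A_j$ and $B_j$ are evaluated at $\la_\mu$.

\begin{lem}\label{lem:shoot}
For large $\mu$,
\begin{gather*}
 a/h=A_0+r_1,\qquad E=A_0-h^2B_0+r_2,\qquad a'=A_1+r_3,\\
 hE'=A_1+h^2B_1+r_4,\qquad hM=2+\te(\mu)+A_2+r_5 .
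\end{gather*}
For $\te,\tilde\te$ in \eqref{class}, the remainders satisfy
\[
 |r_j|\lec e^{-R/2},\qquad|r_j[\te]-r_j[\tilde\te]|\lec e^{-R/2}\sup_{3\le u\le\mu}u^2|\te-\tilde\te| .
\]
Moreover, as $\mu\to\I$,
\begin{equation}\label{tau}
 \tau=\phi(\mu)+\log\mu-\mu^2/A_0+o(1).
\end{equation}
\end{lem}

\begin{proof}
For real $\te$, the shooting solution satisfies \eqref{w} on $[0,R]$ with $|w|\le\frac32\|\la_\mu\|$. So it agrees there with the solution of Lemma \ref{lem:model}. In the variable $U$, the parts of \eqref{ints} and \eqref{M} with $U\le R$ are exactly the corresponding parts of the stated expressions. The model integrals over $U>R$ are $O(e^{-R/2})$.

To treat the rest, allow complex $\te$ with $|\te|<(\Theta+1)u^{-2}$. On $3\le u\le u_1:=\mu-hR$, continue the solution with $u$ as the variable. The functions $q=\dot u$ and $y=e^{\phi(u)-t}$ satisfy
\[
 q_u=-\chi(u-2)y/q,\qquad y_u=(\phi'-1/q)y,
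\]
with $1/q(u_1)=\mu+O(\mu^{-1/2})$ and $|y(u_1)|\le e^{-3R/4}$. As long as $1/q=\mu+O(\mu^{-1/2})$, we have
\[
 \log|y(u)/y(u_1)|=-(u_1-u)\bigl(u+O(\mu^{-1/2})\bigr)+O(\log\mu)\le C\log\mu .
\]
Thus $|y|\le\mu^Ce^{-3R/4}$, and $q$ changes by $O(e^{-2R/3})$. By continuity these bounds hold down to $u=3$.

The linear system $z_u=\dot z/q$, $\dot z_u=-f'(u)e^{-t}z/q$ has $|f'(u)e^{-t}|\lec\mu|y|$. So $z$ and $\dot z$ are bounded by a power of $\mu$. Each remaining integrand in \eqref{ints} and \eqref{M} is then $O(\mu^C|y|)$, which gives $|r_j|\lec e^{-R/2}$. The remainders are holomorphic in $\te$, and Cauchy's estimate gives the Lipschitz bound.

Finally, at $u=u_1$ we have
\[
 t=\phi(u_1)-\log(hPQ)=\phi(\mu)+\log\mu-R+o(1).
\]
Also $\tau=t-u_1/a+o(1)$ and $u_1/a=\mu^2/A_0-R+o(1)$. This proves \eqref{tau}.
\end{proof}

In particular, $M$ is continuous in $\mu$ and depends continuously on $\te$. On an interval of large $\mu$ where $a'\ne0$, the identity $(b'/a')'=M/(a')^2$ therefore extends from smooth to continuous $\te$, by approximation in its integrated form. By \eqref{poh}, $E_a=2a+ab_a-b$. Hence $E$ is a $C^2$ function of $a$ on such an interval, and
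\begin{equation}\label{Eaa}
 (a')^3(E_{aa}-2)=aM .
\end{equation}

\section{Construction of the threshold}\label{s:con}
\subsection{The tail}
For the plane, put $f_0(u):=-2\cS_\I u(1-\chi(u))$. Consider the positive solutions of $\ddot u=-f_0(u)e^{-t}$ that tend to $0$ as $t\to-\I$. Where $u\le1$, they are $\sigma\Ga(\sqrt{8\cS_\I}\,x)$ with $\sigma>0$. They are increasing and convex in $t$, and equal $a(t-T)$ where $u\ge2$.

\begin{lem}\label{lem:tail}
For each small $a>0$ there is exactly one such solution. The corresponding $\sigma$ and $T$ are smooth in $a$. The differences $\sigma-a$ and $T(a)-2-\log2$, and each of their derivatives, are $O(e^{-c/a})$ for some $c>0$.
\end{lem}

\begin{proof}
At the level $u=1$ we have $\dot u=rK_1(r)/2K_0(r)$, where $2\sigma K_0(r)=1$. This is at most $a$, and it is bounded below when $\sigma$ is bounded below. So small $a$ forces small $\sigma$.

Let $\sigma_0>0$ be small, and let $\sigma$ be complex with $|\sigma-\sigma_0|<\sigma_0/2$. By \eqref{Gamma}, which holds also for complex $t$ in the sector concerned,
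\[
 u=\sigma\bigl(t-T_0+O(te^{-t})\bigr),\qquad T_0=\log(2\cS_\I)+2\gamma=2+\log2 .
\]
So $u=1$ is reached with $t=T_0+1/\sigma$ and $\dot u=\sigma$, up to holomorphic errors $O(e^{-c/\sigma_0})$. Continue over $1\le u\le2$ with $u$ as the variable. There $e^{-t}=O(e^{-c/\sigma_0})$, so $a-\sigma$ and $T-T_0$ are holomorphic and $O(e^{-c/\sigma_0})$. Cauchy's estimate and inversion of $\sigma\mapsto a$ finish the proof.
\end{proof}

For the disk we put $T(a):=1+\log(2/a^2)$. In both cases we want $\tau=T(a)$ for all large $\mu$. In view of \eqref{poh}, we define
\[
 \cE(a):=1+a^2+\int_0^a\sigma^2T'(\sigma)d\sigma,\qquad\cE_*(a):=\cE(a)-\tfrac12a^2\chi(a/a_*),
\]
where $a_*>0$ will be chosen last. For the disk, $\cE=1$. For the plane, $\cE-1-a^2$ and its derivatives are $O(e^{-c/a})$. Thus, uniformly in $a_*$,
\begin{equation}\label{Estar}
 |\partial_a^j(\cE_*-1)|\lec a^{2-j}\qquad(0\le j\le3).
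\end{equation}
We shall find $\te$ such that
\[
 \Xi(\mu):=E-\cE_*(a)
\]
vanishes for all $\mu\ge\mu_0$, where $\mu_0$ is independent of $a_*$.

\subsection{An equation of the second kind}
Define
\begin{gather*}
 \Phi:=hM+\frac ha(a')^3\bigl(2-\cE_*''(a)\bigr)-3h\Xi'-2\Xi,\\
 \Xi_1:=-2\Xi-h\Xi',\qquad\Xi_2:=-\Xi-h\Xi' .
\end{gather*}
Where $a'\ne0$, identity \eqref{Eaa} gives
\begin{equation}\label{odeXi}
 \Phi=\frac ha(a')^3\Xi_{aa}-3ha'\Xi_a-2\Xi .
\end{equation}
An approximate solution of $\Xi=0$ is
\[
 \bar\te(u):=u^{-2}\bigl[1-2\ka+\chi(1/(a_*u))\bigr].
\]

\begin{lem}\label{lem:lip}
The following hold for large $\mu$, uniformly in $a_*$. Let $N$ be any of
\[
 \Phi-\te(\mu),\qquad\Xi_1-\cL_1\te_\mu,\qquad\Xi_2-\cL_2\te_\mu .
\]
For $\te,\tilde\te$ in \eqref{class},
\begin{equation}\label{lip}
 |N[\te]-N[\tilde\te]|\lec\mu^{-3/2}\sup_{[\mu-1,\mu]}|\te-\tilde\te|+e^{-R/2}\sup_{[3,\mu]}u^2|\te-\tilde\te| .
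\end{equation}
For $\te=\bar\te$, the quantities $\Phi,\Xi_1,\Xi_2$ are $O(\mu^{-3})$, and
\begin{equation}\label{bar}
 A_0=1+\tfrac12(3h^2-\bar\te(\mu))+O(\mu^{-3}),\qquad a'=-h^2+O(\mu^{-3}).
\end{equation}
\end{lem}

\begin{proof}
Up to the remainders of Lemma \ref{lem:shoot},
\begin{equation}\label{Phi}
\begin{aligned}
 \Phi-\te(\mu)={}&(4+A_2-3A_1-2A_0)+h^2(2B_0-3B_1)\\
 &+2(\cE_*(a)-1)+3h\cE_*'(a)a'+\frac ha(a')^3(2-\cE_*''(a)).
\end{aligned}
\end{equation}
By \eqref{lin}, the first bracket vanishes to second order at $\la=0$. So its Lipschitz constant in $\la$ is $O(\mu^{-3/2})$ on the range of \eqref{lamu}. The other terms have Lipschitz constants $O(h^2)$, by \eqref{Estar}, $a\sim h$ and $|a'|\lec\mu^{-3/2}$.

Similarly, the leading parts of $\Xi_1$ and $\Xi_2$ are $2-2A_0-A_1$ and $1-A_0-A_1$. Their linearizations are $\cL_1\la$ and $\cL_2\la$. Together with \eqref{lamu}, this proves \eqref{lip}.

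For $\bar\te$ we have $\la_\mu=\bar\te(\mu)-2h^2\min(U,R)+O(\mu^{-3})$. Now \eqref{lin} gives \eqref{bar} and, up to $O(\mu^{-3})$,
\[
 E=1+\tfrac12(h^2-\bar\te(\mu)),\qquad hE'=0,\qquad hM=0 .
\]
This value of $E$ equals $\cE_*(a)+O(h^4)$, by the definition of $\bar\te$. The remaining assertion follows.
\end{proof}

Let $\mu_0$ be large and $h_0:=1/\mu_0$. Let $X$ be the complete metric space of real continuous $\vartheta$ on $[3,\I)$ that vanish for $u\le\mu_0-2h_0$ and satisfy
\[
 \|\vartheta\|_X:=\sup u^{5/2}|\vartheta(u)|\le1 .
\]
For $\vartheta\in X$, the function $\te=\bar\te+\vartheta$ satisfies \eqref{class} with $\Theta=3$. Put $\cL_j^0\vartheta:=\cL_j\vartheta_{\mu_0}$.

Choose a continuous $0\le\psi\le1$ with $\psi=0$ for $u\le\mu_0-h_0$ and $\psi=1$ for $u\ge\mu_0$. Choose continuous $\omega_1,\omega_2$, supported in $[\mu_0-2h_0,\mu_0-h_0]$, with $\cL^0_i\omega_j=\delta_{ij}$. They can be taken as fixed functions of $(\mu_0-u)/h_0$, because $e^{-U}$ and $e^{-2U}$ are linearly independent on $[1,2]$. Define
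\[
 v:=\psi\cdot(\vartheta-\Phi[\te]),\qquad\cT\vartheta:=v+\sum_{j=1,2}\bigl(\cL_j^0\vartheta-\Xi_j[\te](\mu_0)-\cL^0_jv\bigr)\omega_j .
\]
Lemma \ref{lem:lip} gives
\[
 \|\cT0\|_X\lec\mu_0^{-1/2},\qquad\|\cT\vartheta-\cT\tilde\vartheta\|_X\lec\mu_0^{-3/2}\|\vartheta-\tilde\vartheta\|_X .
\]
So we can fix $\mu_0$, independently of $a_*$, such that $\cT$ has a fixed point in $X$. From now on, $\te=\bar\te+\vartheta$ with this fixed point.

For $\mu\ge\mu_0$, the fixed point equation says that $\Phi=0$. Applying $\cL_j^0$ to the equation gives $\Xi_j(\mu_0)=0$, that is, $\Xi(\mu_0)=\Xi'(\mu_0)=0$. By \eqref{bar} and Lemma \ref{lem:shoot}, we have $a'=-h^2+O(\mu^{-5/2})<0$ for $\mu\ge\mu_0$. Thus \eqref{odeXi} is a regular linear homogeneous ODE in $a$, with zero initial data. We conclude that
\begin{equation}\label{solved}
 E=\cE_*(a)\qquad(\mu\ge\mu_0).
\end{equation}

Integrating \eqref{poh}, and choosing the additive constant in $\phi$ suitably, we obtain
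\[
 \tau=T(a)-\frac12\int_0^a\sigma^{-2}\,\partial_\sigma\bigl[\sigma^2\chi(\sigma/a_*)\bigr]d\sigma .
\]
Take $a_*<h_0/2$, and define $\mu_*>\mu_0$ by $a(\mu_*)=a_*$. Then, for $\mu\ge\mu_0$,
\begin{equation}\label{iff}
 \tau=T(a)\iff\mu\ge\mu_* .
\end{equation}

It remains to identify the size of $f$. Since $u\vartheta$ is integrable, the function $\phi(u)-u^2-(1-2\ka)\log u$ has a limit $\phi_\I$ at infinity. For large $\mu$ we have $A_0=1+(1+\ka)h^2+O(\mu^{-5/2})$, so \eqref{tau} gives
\[
 \tau=\phi_\I+(2-2\ka)\log\mu+1+\ka+o(1).
\]
Comparison with $T(a)$ shows that $\phi_\I=\log2$. Therefore
\begin{equation}\label{phi}
 e^{\phi(u)}=2u^{1-2\ka}e^{u^2}\exp\Bigl(-\int_u^\I\Bigl[\frac{\chi(1/(a_*\sigma))}\sigma+\sigma\vartheta(\sigma)\Bigr]d\sigma\Bigr).
\end{equation}
In particular $\sup_{[0,\mu_0]}f\lec a_*$, with a constant depending on $\mu_0$. We define
\begin{align*}
 g_*(u^2)&:=F(u)+2\cS_\I\int_0^u\sigma\chi(\sigma)d\sigma&&(\ka=1),\\
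 g^D_*(u^2)&:=F(u)&&(\ka=0).
\end{align*}
These functions are $C^2$ and nondecreasing, and they vanish on $[0,1]$. By \eqref{phi} they belong to $\cG$ and $\cG^D$ respectively.

For the plane, put $F_*(u):=g_*(u^2)-\cS_\I u^2$, so that $F_*'=f+f_0$ for $u\ge0$. We finally fix $a_*$ so small that
\begin{equation}\label{low}
 F_*<0\ \text{ on }(0,\mu_0]\quad(\ka=1),\qquad F(\mu_0)<e\quad(\ka=0).
\end{equation}

\subsection{The sharp inequalities}
\begin{proof}[Proof of Theorem \ref{thm:exact} and Corollary \ref{cor}]
Let $u\in H^1(\R^2)$ be a positive radial decreasing solution of
\begin{equation}\label{gs}
 -\Delta u=4F_*'(u).
\end{equation}
It is bounded by elliptic regularity, and $\int F_*(u)dx=0$ by the Pohozaev identity. So $\mu:=u(0)>\mu_0$ by \eqref{low}. It agrees with the shooting solution where $u\ge2$, and with a tail from Lemma \ref{lem:tail} where $u\le3$. These two match if and only if $\tau=T(a)$. By \eqref{iff}, the solutions are therefore exactly a family $u_\mu$, $\mu\ge\mu_*$.

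This family is a $C^1$ curve of critical points in $H^1$, so the action $\int[|\nabla u_\mu|^2-8F_*(u_\mu)]dx$ is constant along it. Hence $K(u_\mu)$ is constant. Since $0<\dot u_\mu\le a$ where $u_\mu\le2$, we have $|K(u_\mu)-E|\le2a$. Letting $\mu\to\I$ gives $K(u_\mu)=1$. After a dilation, this proves Corollary \ref{cor}.

Now let
\[
 k_*:=\inf\Bigl\{K(u)\Bigm|0\ne u\in H^1(\R^2),\ \int F_*(u)dx\ge0\Bigr\}\le1 .
\]
Suppose that $u\ge0$ is a radial decreasing minimizer. The differential of the constraint at $u$ is nonzero, because $F_*'<0$ on $(0,1]$. So $-\Delta u=\nu F_*'(u)$ with $\nu\ge0$, and $\nu\ne0$ because $u\ne0$. Hence $u$ is a dilation of some $u_\mu$, and $k_*=1$.

If $k_*<1$, take a radial decreasing minimizing sequence with $\|u_n\|_2=1$ and weak limit $u$. Recall that $g_*$ vanishes on $[0,1]$, and note that the sets $\{u_n>1\}$ lie in a fixed disk. Moser's inequality with $K(u_n)\le1-c$ then gives $\int g_*(u_n^2)\to\int g_*(u^2)$. Thus $\int g_*(u^2)\ge\cS_\I\ge\cS_\I\|u\|_2^2$, and $u$ is a minimizer. This contradicts the preceding paragraph, so $k_*=1$.

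If \eqref{sharp} failed for some $u$, then $(1-\e)u$ would contradict $k_*=1$ for small $\e>0$. So \eqref{sharp} holds, with equality for each $u_\mu$.

If $u$ is any maximizer, then the rearrangement of $|u|$ is a minimizer for $k_*$, hence a dilation of some $u_\mu$. Equality holds in the P\'olya--Szeg\H o inequality, and $\nabla u_\mu\ne0$ off the origin. By \cite{BZ}, $|u|$ is a translate of its rearrangement. Being locally bounded away from zero, it leaves $u$ with a constant sign.

Finally, $u_\mu$ takes all values in $(0,\mu]$. If $g\ge g_*$ and $g\ne g_*$, testing with $u_\mu$ for large $\mu$ gives $\cS(g)>\cS_\I$, and (1) follows from \eqref{level}. If $g\le g_*$, then $\cS(g)=\cS_\I$ by \eqref{level}. Its maximizers are those maximizers of $\cS(g_*)$ on whose range $g(u^2)=g_*(u^2)$. This gives (2).
\end{proof}

\begin{proof}[Proof of the first sentence of Theorem \ref{thm:disk}]
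Let $\ka=0$. For $\mu\ge\mu_*$, let $u^D_\mu(t):=u(t+\tau)$, $t\ge0$, be the translated shooting solution. By \eqref{solved}, \eqref{iff} and \eqref{poh},
\[
 K(u_\mu^D)=1,\qquad\int_DF(u^D_\mu)dx=\pi e^\tau a^2/2=\pi e .
\]
If $\cS^D(g^D_*)>\pi e$, then it is attained, by \cite{CC} or \cite[Theorem 1.2]{IMNS}. Let $u$ be a radial decreasing maximizer. Then $K(u)=1$ by monotonicity of $F$, and $u(0)>\mu_0$ by \eqref{low}. It solves $-\Delta u=\nu f(u)$ with $\nu>0$, so it is a translate in $t$ of a shooting solution with $E=1$. By \eqref{solved} this forces $a\le a_*$. Hence $u=u^D_\mu$ for some $\mu\ge\mu_*$, and the maximum is $\pi e$, a contradiction.
\end{proof}

\section{Expansion to all orders}\label{s:exp}
This section proves Theorem \ref{thm:exp} and the rest of Theorem \ref{thm:disk}.

\subsection{Existence of the expansion}
Consider a trial function $\te^{(n)}=\sum_{k=1}^n\te_ku^{-2k}$. For any $N$, its coefficient \eqref{lamu} has the form
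\[
 \la_\mu=\sum_{j=1}^Nh^{2j}\la_j(\min(U,R))+O(\mu^{-3(N+1)/2}).
\]
Here $\la_j$ is a polynomial of degree at most $j$, and $\te_k$ first appears as an additive constant in $\la_k$.

Insert this into the Taylor series of the functionals of Lemma \ref{lem:model}. By locality and Cauchy's estimate, each multilinear Taylor coefficient is $O(e^{-V/2})$ on arguments of norm one, if one of them vanishes on $[0,V]$. Its values on the truncated polynomials therefore converge exponentially as $R\to\I$. So $A_j$ and $B_j$ have asymptotic expansions in powers of $h^2$.

For large $\mu$ we may replace $\cE_*$ by $1+\ka a^2$, up to exponentially small errors. Hence $\Phi[\te^{(n)}]$ has such an expansion too. The first bracket in \eqref{Phi} has no linear part. Consequently, the coefficient of $h^{2k}$ in $\Phi$ is $\te_k$ plus a function of $\te_1,\dots,\te_{k-1}$. There is thus a unique sequence $(\te_k)$ such that $\Phi[\te^{(n)}]=O(h^{2n+2})$ for every $n$.

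Since $\Phi[\te]=0$ for large $\mu$, estimate \eqref{lip} gives
\[
 |\te-\te^{(n)}|(\mu)\lec\mu^{-3/2}\sup_{[\mu-1,\mu]}|\te-\te^{(n)}|+\mu^{-2n-2}.
\]
Finitely many iterations, starting from the bound $O(\mu^{-2})$, yield
\begin{equation}\label{teexp}
 \te(u)=\te^{(n)}(u)+O(u^{-2n-2}).
\end{equation}
Integrate this to obtain $\phi$, with $\phi_\I=\log2$, and then integrate $e^\phi$ by parts repeatedly. We obtain the expansions of $g_*$ and $g_*^D$, with coefficients that are rational polynomials in the $\te_k$.

\subsection{The recursion}
By \eqref{solved}, \eqref{teexp} and Lemma \ref{lem:shoot}, the identity $E=1+\ka a^2$ holds for the formal series. To use it, put
\[
 \e:=a^2,\qquad x:=\dot u/a,\qquad W:=au=1+\e Z(x),\qquad-\ddot u=aY(x).
\]
Then $E=\int_0^1W\,dx$, and \eqref{ode} becomes
\begin{equation}\label{rec}
\begin{gathered}
 Y'=1-x\Bigl(2W+\sum_{k\ge1}\te_k\e^kW^{1-2k}\Bigr),\qquad Z'=-\frac xY,\\
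 Y(0)=Y(1)=0,\qquad\int_0^1Z\,dx=\ka .
\end{gathered}
\end{equation}
This change of variables is valid for the formal series. Indeed, the Taylor coefficients of $Q$ are $O(e^{-U})$ times a power of $1+U$, and the substitutions $\e=h^2A_0^2$ and $x=P/A_0=1-e^{-U}+O(h^2)$ are formally invertible. In the resulting series $Y=\sum\e^kY_k$ and $Z=\sum\e^kZ_k$, both $Z_k$ and $Y_k/(x(1-x))$ are bounded by powers of $1+|\log(1-x)|$.

System \eqref{rec} is triangular. It starts with
\[
 Y_0=x(1-x),\qquad Z_0=\ka+1+\log(1-x).
\]
Once $Z_0,\dots,Z_{k-1}$ are known, the condition $Y_k(1)=0$ determines $\te_k$, which enters as $-\te_k/2$. Then $Y_k$ and $Z_k$ are obtained by quadratures.

Let $\mathcal Z$ be the $\mathbb Q$-algebra of multiple zeta values. Take the span of the iterated integrals of $dx/x$ and $dx/(1-x)$ over $\mathcal Z[x,x^{-1},(1-x)^{-1}]$. It is an algebra, it is closed under taking primitives, and the finite limits of its elements at $0$ and $1$ lie in $\mathcal Z$; see \cite{B}. By induction it contains all $Y_k$ and $Z_k$. Hence $\te_k,c_k,d_k\in\mathcal Z$.

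\subsection{The first coefficients}
Write $g$ for $g_*$ or $g^D_*$, and let $g/g'=\sum_{k\ge0}\varrho_ks^{-k}$ formally. The series
\[
 V:=\frac{F}{af}=\frac12\sum_{k\ge0}\varrho_k\e^kW^{-2k-1}
\]
satisfies $V'=(1-a\phi'V)Z'$. So \eqref{rec} gives $(VY)'=V-x$. Writing $\av\cdot$ for $\int_0^1\cdot\,dx$, we obtain
\[
 \sum_{k\ge0}\varrho_k\e^k\av{W^{-2k-1}}=1 .
\]
Since $\av{Z_k}=0$ for $k\ge1$, this gives $\varrho_1=\ka$ and
\begin{align*}
 \varrho_2&=3\ka\varrho_1-\av{Z_0^2},\\
 \varrho_3&=5\ka\varrho_2-6\varrho_1\av{Z_0^2}+\av{Z_0^3-2Z_0Z_1},\\
 \varrho_4&=7\ka\varrho_3-15\varrho_2\av{Z_0^2}+\varrho_1\av{10Z_0^3-12Z_0Z_1}\\
 &\quad-\av{Z_0^4-3Z_0^2Z_1+Z_1^2+2Z_0Z_2}.
\end{align*}
With the values \eqref{moments} from the appendix, $(\varrho_2,\varrho_3,\varrho_4)$ equals
\begin{align*}
 &\bigl(1,\ -7-4\z(3),\ -95-56\z(3)-72\z(4)\bigr)&&(\ka=1),\\
 &\bigl(-1,\ -4-4\z(3),\ -14-12\z(3)-72\z(4)\bigr)&&(\ka=0).
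\end{align*}
On the other hand, divide the series of $g$ by its derivative. For $\ka=1$ this gives $\varrho_2=1+c_1$, so $c_1=0$, and then $\varrho_3=1+2c_2$ and $\varrho_4=1+4c_2+3c_3$. For $\ka=0$ it gives $\varrho_2=d_1$, so $d_1=-1$, and then $\varrho_3=2d_2-1$ and $\varrho_4=3(d_2+d_3)$. The stated values follow. \qed

\section{Perturbations on the plane}\label{s:pert}
We first locate the level at which the nonlinear integral lives. This plays the role of the localization in \cite[Lemma 3.1]{IMNS}.

\begin{lem}\label{lem:loc}
Let $v\ge0$ be radial and nonincreasing with $K(v)\le1$, and let $v(r_L)=L\ge1$. Suppose that $\delta:=K(\min(v,L))\in(0,1)$, and put $m:=L/\delta$. If $r_L^2\lec e^{-Lm}$, then
\begin{equation}\label{dist}
 |\{v>y\}|\lec e^{-y^2-(y-m)^2/m}\qquad(y\ge L).
\end{equation}
Any $v$ satisfying \eqref{dist} also satisfies, for fixed $\eta\in(0,1)$ and $q,N>0$,
\begin{equation}\label{loc}
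 \int_{v>L,\ |v-m|>\eta m}e^{v^2}dx+\int_{v>L}v^qdx\lec m^{-N}.
\end{equation}
\end{lem}

\begin{proof}
The Schwarz inequality in $t$ gives $|\{v>y\}|\le\pi r_L^2e^{-(y-L)^2/(1-\delta)}$. Now \eqref{dist} follows from $\delta\ge1/m$ and
\[
 Lm+\frac{(y-L)^2}{1-\delta}=y^2+\frac\delta{1-\delta}(y-m)^2 .
\]
By the layer-cake formula, the first integral in \eqref{loc} is $O(m^Ce^{-\eta^2m})$. The second is $O(e^{-m/8})$, since $y^2/2+(y-m)^2/m\ge m/8$.
\end{proof}

Suppose that $v=\sigma\Ga$ for $|x|\ge r_L$, and that $r_L\to0$. Then
\[
 L=\sigma(\log r_L^{-2}+O(1)),\qquad\delta=\sigma^2(\log r_L^{-2}+O(1)).
\]
Hence $Lm=\log r_L^{-2}+O(1)$ and $\sigma m\to1$, so the lemma applies. If in addition $m\to\I$, then \eqref{loc} gives
\begin{equation}\label{conv}
 mv\to\Ga\ \text{ in }L^q(\R^2)\quad(2\le q<\I),\qquad m^2\|v\|_2^2\to4\pi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pert}]
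By Theorem \ref{thm:exp}, $g_*(s)=s^{-1}e^s[\Pi_p(s)+o(s^{-p})]$.

(1) Let $v$ be $u_\mu$, dilated so that $v=\sigma\Ga$ where $v\le1$. Take $L=1$ and let $\mu\to\I$, so that $m\to\I$. Fix a small $\eta>0$. We estimate $g(v^2)-g_*(v^2)$ on three regions.

Where $v$ is below a small constant, it is at least $(\beta-\eta)v^{2p+2}$. Where $|v-m|\le\eta m$, it is at least $(\alpha-\eta)v^{-2p}g_*(v^2)$. The rest contributes $O(m^{-N})$ to the integrals of $|g|$ and $g_*$, by \eqref{loc} and \eqref{Gamma}.

Since $\int g_*(v^2)=\cS_\I\|v\|_2^2$, we deduce from \eqref{conv}, letting $\eta\to0$ at the end, that
\[
 \liminf_{\mu\to\I}m^{2p+2}\Bigl[\int g(v^2)dx-\cS_\I\|v\|_2^2\Bigr]\ge\mathcal Q>0 .
\]
So $\cS(g)>\cS_\I$, and $g\in\cG_M$ by \eqref{level}.

(2) Suppose that the assertion fails along a sequence $L\to\I$. By \eqref{level} and rearrangement, there are corresponding $g$ and radial nonincreasing $u\ge0$ with
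\[
 K(u)\le1,\qquad\int g(u^2)dx\ge\cS_\I\|u\|_2^2>0 .
\]
Since $\beta\ell^p<\cS_\I$, the function $u$ exceeds $L$ somewhere. So $u(r_L)=L$ for some $r_L>0$, and $\delta:=K(\min(u,L))\in(0,1)$.

The function $r\mapsto\int_{|x|>r}|\nabla\Ga|^2dx/\Ga(r)^2$ is positive and continuous. It tends to $0$ as $r\to0$ and to $\I$ as $r\to\I$. We can therefore dilate $u$ so that
\[
 v:=\begin{cases}u&(|x|\le r_L),\\ L\,\Ga/\Ga(r_L)&(|x|>r_L)\end{cases}
\]
has $K(v)=K(u)$. As $\delta/L^2\to0$, we have $r_L\to0$. Also $m\ge L\to\I$, so \eqref{loc} and \eqref{conv} hold for $v$.

Since $(1-\Delta)v=0$ on $|x|>r_L$, the functions $v$ and $u-v$ are orthogonal in $H^1$. Thus
\[
 \|u-v\|_{H^1}^2=\|u\|_2^2-\|v\|_2^2 .
\]
The hypothesis on $g$, together with \eqref{loc} and \eqref{sharp} for $v$, gives
\[
 \cS_\I\|u\|_2^2\le\bigl[1+(\alpha+o(1))m^{-2p}\bigr]\cS_\I\|v\|_2^2+\beta\int_{u^2<\ell}u^{2p+2}dx+O(m^{-N}).
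\]
Hence
\begin{equation}\label{stab}
 \cS_\I\|u-v\|_{H^1}^2\le(4\pi\cS_\I\alpha+o(1))m^{-2p-2}+\beta\int_{u^2<\ell}u^{2p+2}dx .
\end{equation}

Where $u^2<\ell$, distinguish the cases $v\le\eta u$ and $v>\eta u$ to get
\[
 u^{2p+2}\le(1-\eta)^{-2}\ell^p(u-v)^2+\eta^{-2p-2}v^{2p+2}.
\]
Choose $\eta$ with $\beta\ell^p(1-\eta)^{-2}<\cS_\I$. Whatever the sign of $\beta$, \eqref{stab} then yields $\|u-v\|_{H^1}\lec m^{-p-1}$. So $mu\to\Ga$ in $L^{2p+2}$. Multiplying \eqref{stab} by $m^{2p+2}$ and passing to the limit gives $0\le\mathcal Q$, a contradiction.
\end{proof}

\section{The case of bounded domains}\label{s:dom}
To transfer Theorem \ref{thm:disk} to $\Om$, we need the relation between area and capacity of small sets, which underlies the concentration formula of \cite{F}, with an exponentially small error.

\begin{lem}\label{lem:cap}
Consider a sequence $w\in H^1_0(\Om)$ with $0\le w\le1$ and $J:=1/K(w)\to\I$. Define $\rho$ by $\pi\rho^2=e^J|\{w=1\}|$, and suppose that $\rho$ is bounded below. Then
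\[
 \rho^2\le r_\Om^2+O(e^{-J/4}),
\]
and $Jw$ is bounded in every $L^q$ with $q<\I$. If $\rho\to r_\Om$, then a subsequence of $Jw$ converges in every such $L^q$ to $\Ga_y$ for some $y\in\Om_*$.
\end{lem}

\begin{proof}
Take $w$ quasi-continuous and put $A:=\{w=1\}$. For a probability measure $\nu$ of finite energy on $A$, let $V_\nu:=\int\Ga_y\,d\nu(y)$ and $I(\nu):=\int V_\nu\,d\nu=K(V_\nu)$. Since $\int w\,d\nu=1$,
\begin{equation}\label{dual}
 0\le K(Jw-V_\nu)=I(\nu)-J .
\end{equation}
P\'olya's inequality states that a compact set of logarithmic capacity $c$ has area at most $\pi c^2$ \cite[Theorem 5.3.5]{R}. Applying it to compact subsets, we see that every $B\subset A$ of positive area carries a probability measure $\nu_B$ with
\[
 \iint\log|x-y|^{-2}d\nu_B\,d\nu_B\le\log(\pi/|B|)+e^{-J}.
\]
Recall also that $H$ is bounded above.

Let $d:=e^{-J/4}$, and cover $\Om$ by $O(d^{-2})$ squares of side $d$. For one of them, say $S$, the set $B_1:=A\cap S$ has area at least $cd^2|A|$. Let $3S$ be the concentric square of side $3d$, and put $B_2:=A\setminus3S$. If $|B_2|\ge d|A|$, then
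\[
 I\Bigl(\frac{\nu_{B_1}+\nu_{B_2}}2\Bigr)\le\frac14\cdot\frac{3J}2+\frac14\cdot\frac{5J}4+\frac12\cdot\frac J2+C=\frac{15}{16}J+C .
\]
This contradicts \eqref{dual} for large $J$. So $B:=A\cap3S$ has area at least $(1-d)|A|$, and
\[
 0\le I(\nu_B)-J\le\sup_{B\times B}H-\log\rho^2+O(d).
\]

Since $\Om$ is smooth, $H(x,y)\to-\I$ as $x$ and $y$ approach the same boundary point. Hence the centers $y_S$ of the squares stay in a compact subset of $\Om$, where $H$ is smooth. We get
\[
 0\le K(Jw-V_{\nu_B})\le H(y_S,y_S)-\log\rho^2+O(d).
\]
This gives the bound on $\rho$, and shows that $Jw-V_{\nu_B}$ is bounded in $H^1_0$. If $\rho\to r_\Om$, the latter tends to $0$, and $y_S\to y\in\Om_*$ along a subsequence. Finally, $V_{\nu_B}-\Ga_{y_S}\to0$ in every $L^q$ with $q<\I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
Let $0\le u\in H^1_0(\Om)$ satisfy $K(u)\le1$ and $|\{u>L\}|>0$, where $L\ge1$. Put
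\[
 \delta:=K(\min(u,L)),\qquad m:=L/\delta,\qquad w:=\min(u,L)/L .
\]
In the notation of Lemma \ref{lem:cap}, we have $J=Lm$ and $Jw=m\min(u,L)$. Define $r_L$ by $\pi r_L^2=|\{u\ge L\}|$, so that $\rho^2=r_L^2e^{Lm}$. Rearrangement and the Schwarz inequality give $\pi\rho^2\le|\Om|$.

On the disk of radius $\rho$, let $v$ be the rearrangement of $u$ for $|x|\le r_L$, and let $v:=m^{-1}\log(\rho^2/|x|^2)$ for $r_L<|x|<\rho$. Then $K(\min(v,L))=\delta$ and $K(v)\le1$. So \eqref{loc} holds for $v$, hence for $u$. Theorem \ref{thm:disk}, after a dilation, gives
\begin{equation}\label{transfer}
 \int_{u>L}g^D_*(u^2)dx\le\pi e\rho^2 .
\end{equation}

First we note that $\cS^\Om(g)$ is attained if it exceeds $\pi er_\Om^2$. If a nonnegative maximizing sequence $u_n$ has a nonzero weak limit, then $e^{u_n^2}$ is bounded in some $L^q$ with $q>1$, by \cite{L}, and the limit is a maximizer. If $u_n\rightharpoonup0$, choose $L_n\to\I$ so slowly that $\int_{u_n\le L_n}g(u_n^2)\to0$. Then \eqref{transfer} and Lemma \ref{lem:cap} give $\cS^\Om(g)\le\pi er_\Om^2$.

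(1) Let $y\in\Om_*$ attain the maximum in $\mathcal Q_\Om$. Put $u:=u^D_\mu\circ\Ga_y$, where $u^D_\mu$ is regarded as a function of $t$. The flux of $\Ga_y$ through each level curve is $4\pi$, so $K(u)=1$. Moreover,
\[
 |\{\Ga_y>t\}|=\pi r_\Om^2e^{-t}(1+O(e^{-t/2})),
\]
and $u^D_\mu=at$ where $u^D_\mu\le3$. Since $g_*^D$ is nondecreasing and vanishes on $[0,1]$, the layer-cake formula gives
\[
 \int_\Om g^D_*(u^2)dx=\pi er_\Om^2+O(e^{-1/(2a)}).
\]
Estimate \eqref{dist} holds for $u^D_\mu$ with $L=1$ and $m=1/a$, hence also for $u$. Also $mu\le\Ga_y$, with equality where $u\le3$. The splitting into three regions used for Theorem \ref{thm:pert} (1) now gives
\[
 \liminf_{\mu\to\I}m^{2p}\Bigl[\int_\Om g(u^2)dx-\pi er_\Om^2\Bigr]\ge\mathcal Q_\Om>0 .
\]
So the supremum is attained. The same test functions show that $\cS^\Om(g)\ge\pi er_\Om^2$ for every $g\in\cG^D$.

(2) If the assertion fails along a sequence $L\to\I$, there are corresponding $g$ and $u\ge0$ with $K(u)\le1$ and $\int_\Om g(u^2)\ge\pi er_\Om^2$. Since $\beta\ell^p|\Om|<\pi er_\Om^2$, the set $\{u>L\}$ has positive measure. By \eqref{loc} and \eqref{transfer},
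\begin{equation}\label{last}
 \pi er_\Om^2\le\bigl[1+(\alpha+o(1))m^{-2p}\bigr]\pi e\rho^2+\beta\int_{u^2<\ell}u^{2p}dx+O(m^{-N}).
\end{equation}
The condition on $\ell$ shows that $\rho$ is bounded below. By Lemma \ref{lem:cap}, the integral in \eqref{last} is $O(m^{-2p})$, and $\rho^2\le r_\Om^2+O(e^{-m/4})$. Then \eqref{last} forces $\rho\to r_\Om$.

Hence $m\min(u,L)\to\Ga_y$ in every $L^q$ with $q<\I$, along a subsequence, for some $y\in\Om_*$. Insert the upper bound for $\rho^2$ into \eqref{last} and multiply by $m^{2p}$. In the limit we obtain
\[
 0\le\pi er_\Om^2\alpha+\beta\int_\Om\Ga_y^{2p}dx\le\mathcal Q_\Om,
\]
a contradiction.
\end{proof}

\appendix
\section{Integrals for the first coefficients}
Put $\xi:=\log(1-x)$, $\Psi:=\z(2)-\operatorname{Li}_2(x)$, $y_k:=Y_k/Y_0$ and $\z_k:=\z(k)$. Then $\Psi'=\xi/x$ and $\Psi(1)=0$. We use
\begin{gather*}
 \av{\xi^k}=(-1)^kk!,\qquad\av{x\xi^k}=(-1)^kk!(1-2^{-k-1}),\\
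 \av{\xi^k/x}=(-1)^kk!\,\z_{k+1}\quad(k\ge1),\qquad\av{\xi^3/x^2}=-6\z_3 .
\end{gather*}
Integration by parts gives $\av\Psi=1$, $\av{x\Psi}=3/8$, and
\begin{gather*}
 \av{\Psi\xi}=-\tfrac12\av{\Psi^2}=2\z_3-3,\qquad\av{\Psi\xi^2}=12-4\z_3-6\z_4,\\
 \av{x\Psi\xi}=-\av{x\Psi^2}=\z_3-\tfrac{25}{16},\qquad\av{x\Psi\xi^2}=\tfrac{59}8-3\z_3-3\z_4 .
\end{gather*}

At first order, \eqref{rec} reads $Y_1'=-x(2Z_0+\te_1)$ and $Z_1'=y_1/(1-x)$. Hence
\[
 \te_1=1-2\ka,\qquad y_1=1+\frac{1+x}x\xi,\qquad Z_1=\Psi-\xi-\xi^2 .
\]
At second order,
\[
 Y_2'=-x(2Z_1-\te_1Z_0+\te_2),\qquad Z_2'=\frac{y_2-y_1^2}{1-x}.
\]
Since $\av{xZ_1}=-5/8$ and $\av{xZ_0}=-\te_1/4$, we get $\te_2=2$.

The function $Z_2$ itself is not needed. The derivative of $-(1-x)\xi$ is $Z_0-\ka$, so $\av{Z_0Z_2}=\av{\xi y_2}-\av{\xi y_1^2}$. The derivative of $\Psi-\xi^2/2$ is $\xi/Y_0$, so
\[
 \av{\xi y_2}=\av{x(2Z_1-\te_1Z_0+2)(\Psi-\xi^2/2)}=\ka+(4+2\ka)\z_3+9\z_4 .
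\]
Directly, $\av{\xi y_1^2}=-3-2\z_3-12\z_4$. Altogether, for $\ka\in\{0,1\}$,
\begin{equation}\label{moments}
\begin{gathered}
 \av{Z_0^2}=1+\ka,\qquad\av{Z_0^3}=4\ka-2,\qquad\av{Z_0^4}=9-\ka,\\
 \av{Z_0Z_1}=1+2\z_3,\qquad\av{Z_0^2Z_1}=-4-6\z_4+2\ka(1+2\z_3),\\
 \av{Z_1^2}=2+12\z_4,\qquad\av{Z_0Z_2}=3+\ka+(6+2\ka)\z_3+21\z_4 .
\end{gathered}
\end{equation}

\end{document}
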